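# A short proof of the limit laws for the energy of a charged polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of X. Chen's central limit theorems, moderate deviations and laws of the iterated logarithm for the energy $H_n$ of a randomly charged polymer, in every dimension. A second-order Taylor expansion at each site replaces the comparison of all moments of $H_n$ with those of the self-intersection local time $Q_n$. The concentration of $Q_n$ needed when $d\ge2$ is obtained from one partition of time into blocks and Khas'minskii's lemma. For $d\ne2$ the argument covers a wider range of deviations than the original theorem.

## 1. Introduction

In the model of Kantor and Kardar [12], the $k$th monomer of a chain sits at the position $S_k$ of a random walk and carries a random charge $\omega_k$. Only monomers at the same site interact, so the energy of the chain is
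$$H_n=\sum_{1\le j<k\le n}\omega_j\omega_k1_{\{S_j=S_k\}}.$$
Chen [6] described the fluctuations of $H_n$ in three theorems. Our purpose is to prove all three by a simpler method.

Let $\{S_n\}$ be a symmetric random walk started at $0$, whose steps generate the group $\mathbb Z^d$ and have a finite covariance matrix $\Gamma$ (written $\sigma^2$ if $d=1$). The charges are i.i.d., independent of the walk, and satisfy
$$\mathbb E\omega_1=0,\qquad \mathbb E\omega_1^2=1,\qquad \mathbb Ee^{\lambda_0\omega_1^2}<\infty\quad\text{for some }\lambda_0>0.\tag{1.1}$$
In [6] they are also symmetric, which we shall not need. Put
$$\kappa=\frac1{2\pi\sqrt{\det\Gamma}}\quad(d=2),\qquad\qquad \kappa=\sum_{k=1}^\infty\mathbb P\{S_k=0\}\quad(d\ge3),$$
and let $v_n=n^{3/2}$, $n\log n$ or $n$ according as $d=1$, $d=2$ or $d\ge3$. We start with the weak limits.

**Theorem 1.1.** *Let $U$ be standard normal, and let $L(t,x)$ be the local time of a linear Brownian motion independent of $U$. For $d=1$,*
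$$\frac{H_n}{n^{3/4}}\xrightarrow{d}(2\sigma)^{-1/2}\Big(\int_{-\infty}^\infty L^2(1,x)\,dx\Big)^{1/2}U.$$
*For $d\ge2$,*
$$\frac{H_n}{\sqrt{v_n}}\xrightarrow{d}\sqrt\kappa\,U.$$

The planar constant in [6, (1.4)] is to be read as $\sqrt\kappa=(2\pi)^{-1/2}(\det\Gamma)^{-1/4}$, in agreement with (1.9), (1.14) and (2.29) of that paper.

The second theorem concerns the tails. Let $r_n=\log n$ if $d=2$, and $r_n=n^{1/3}$ otherwise.

**Theorem 1.2.** *Let $b_n\to\infty$ with $b_n=o(r_n)$, and let $\lambda>0$. For $d=1$,*
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\{\pm H_n\ge\lambda(nb_n)^{3/4}\}=-\frac12\sigma^{2/3}(3\lambda)^{4/3}.$$
*For $d\ge2$,*
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\{\pm H_n\ge\lambda\sqrt{v_nb_n}\}=-\frac{\lambda^2}{2\kappa}.$$

This contains the ranges in [6], which are $b_n=o(n^{1/7})$, $o(\log n)$ and $o((n/\log n)^{1/4})$ for $d=1$, $d=2$ and $d\ge3$. For $d\ge3$ the exponent $1/3$ already appears in Asselah [2], who quotes the result for $b_n\le n^{1/3-\varepsilon}$ and studies the different regime that lies beyond it.

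The almost sure laws follow from the choice $b_n=\log\log n$.

**Theorem 1.3.** *For $d=1$,*
$$\limsup_{n\to\infty}\frac{\pm H_n}{(n\log\log n)^{3/4}}=\frac{2^{3/4}}3\sigma^{-1/2}\quad a.s.$$
*For $d\ge2$,*
$$\limsup_{n\to\infty}\frac{\pm H_n}{\sqrt{v_n\log\log n}}=\sqrt{2\kappa}\quad a.s.$$

Given the walk, the variance of $H_n$ is the self-intersection local time
$$Q_n=\sum_{1\le j<k\le n}1_{\{S_j=S_k\}}=\sum_{x\in\mathbb Z^d}\binom{l(n,x)}2,\qquad\text{where } l(n,x)=\sum_{k=1}^n1_{\{S_k=x\}}.$$
Apart from textbook probability, including the Gärtner–Ellis theorem and Varadhan's lemma, we quote two results. Both concern the walk alone, and both are also taken as known in [6].

The first is the local limit theorem [15], in the form
$$\sup_x\mathbb P\{S_k=x\}\le C(1+k)^{-d/2},\qquad\text{and, for }d=2,\quad\sum_{k=1}^n\mathbb P\{S_k=0\}\sim\kappa\log n.\tag{1.2}$$
The second, due to Chen and Li [8, Theorems 1.2 and 1.3], is used only when $d=1$. It states that
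$$n^{-3/2}Q_n\xrightarrow{d}\frac1{2\sigma}\int_{-\infty}^\infty L^2(1,x)\,dx,\tag{1.3}$$
and that, whenever $b_n\to\infty$ and $b_n=o(n)$,
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\{Q_n\ge q\,n^{3/2}b_n^{1/2}\}=-6\sigma^2q^2,\qquad q>0.\tag{1.4}$$
No result proved in [6] is used.

Let us place the argument among earlier ones. From [6] we keep the independence of different sites given the walk, the truncation of the maximal local time, and the use of the Gärtner–Ellis theorem. Three parts of that proof are replaced.

- The combinatorial comparison of moments, and the resummation of the resulting series, give way to a Taylor expansion (Proposition 2.1). This treats upper bounds, lower bounds, both signs and the characteristic function together.
- For $d\ge2$, the proof in [6] rests on weak limits and exponential integrability of $Q_n-\mathbb EQ_n$. These are quoted for $d=2$ (see [4]) and developed at length for $d\ge3$. We need only a one-sided bound on the scale of $\mathbb EQ_n$, and prove it for all $d\ge2$ at once (Theorem 5.2).
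- In the law of the iterated logarithm, the Lévy-type inequality and the reflection argument give way to the inequalities of Doob and Chebyshev.

Expanding a conditional generating function site by site is a familiar device for random walk in random scenery; see Kesten and Spitzer [13], Bolthausen [5], and Fleischmann, Mörters and Wachtel [10]. Chen and Khoshnevisan [7] related that model to charged polymers, and Asselah [1, 2] bounded such generating functions to study larger deviations of $H_n$. Hu and Khoshnevisan [11] used the martingale structure of $H_n$ to obtain strong approximations for simple random walk under weaker moment conditions. They do not treat Theorem 1.2, and for $d\ge2$ they take their estimates of $Q_n$ from [4, 6].

Concentration results stronger than Theorem 5.2 are proved in [4, 10] by dyadic decomposition and estimates for intersections of independent walks. What we add is the short proof. As Asselah and Schapira [3] do for the range, we cut the path into blocks and condition each block on its past. The key step is to divide the past local time by its $\ell^2$-norm. The interaction with the next block then becomes an additive functional whose conditional mean has a deterministic bound, and Khas'minskii's lemma [14] applies.

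Theorems 1.1, 1.2 and 1.3 are proved in Sections 2, 3 and 4. Section 5 supplies the estimates on the walk, and uses no result from those sections. The letters $c,C$ denote positive constants that depend only on the laws of $S_1$ and $\omega_1$. We write $\mathbb E^\omega$ for expectation over the charges with the walk fixed, and
$$l_n^*=\max_xl(n,x),\qquad G_m(x)=\sum_{k=0}^{m-1}\mathbb P\{S_k=x\},\qquad g_m=\sup_xG_m(x).$$
By (1.2),
$$g_m\le Cv_m/m,\qquad m\ge2.\tag{1.5}$$

## 2. Conditional generating functions and laws of weak convergence

We first consider a single site carrying $\ell$ charges. Its energy has the law of $Y_\ell=\sum_{1\le j<k\le\ell}\omega_j\omega_k$.

**Lemma 2.1.** *There are $c,C>0$ such that, for $\ell\ge2$ and $z\in\mathbb C$ with $|z|\ell\le c$,*
$$\mathbb Ee^{zY_\ell}=\exp\Big\{\frac{z^2}2\binom\ell2(1+\rho)\Big\},\qquad|\rho|\le C|z|\ell.$$
*Here $\rho=\rho(z,\ell)$ is real when $z$ is real.*

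**Proof.** By (1.1), $\mathbb Ee^{t\omega_1}\le e^{Ct^2}$ for all real $t$. (Use Taylor's formula for $|t|\le1$, and $t\omega_1\le\lambda_0\omega_1^2+t^2/(4\lambda_0)$ otherwise.) Hence $T_\ell=\ell^{-1/2}\sum_{j\le\ell}\omega_j$ satisfies $\mathbb P\{|T_\ell|\ge u\}\le2e^{-u^2/(4C)}$. In the identity
$$\frac{2Y_\ell}\ell=T_\ell^2-\frac1\ell\sum_{j=1}^\ell\omega_j^2,$$
both terms on the right therefore have an exponential moment bounded uniformly in $\ell$, the second by Jensen's inequality. Thus $\sup_\ell\mathbb Ee^{2c|Y_\ell|/\ell}<\infty$ for some $c>0$.

The products $\omega_j\omega_k$, $j<k$, are centered and orthonormal, so $\mathbb EY_\ell=0$ and $\mathbb EY_\ell^2=\binom\ell2$. The inequality $|e^u-1-u-u^2/2|\le|u|^3e^{|u|}$ now gives
$$\mathbb Ee^{zY_\ell}=1+\frac{z^2}2\binom\ell2+O(|z|^3\ell^3)$$
uniformly for $|z|\ell\le c$. Decrease $c$ so that the right-hand side is within $1/2$ of $1$, take the principal logarithm, and use $\ell^2\le4\binom\ell2$. □

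**Proposition 2.1.** *For every $n\ge 1$ and $z\in\mathbb C$, on the event $\{|z|l_n^*\le c\}$,*
$$\mathbb E^\omega e^{zH_n}=\exp\Big\{\frac{z^2}2Q_n(1+\rho_n)\Big\},\qquad|\rho_n|\le C|z|l_n^*,\tag{2.1}$$
*where $\rho_n$ is real when $z$ is real.*

**Proof.** Different sites carry disjoint sets of charges. Given the walk, $H_n$ is therefore a sum of independent variables distributed as $Y_{l(n,x)}$, one for each $x$ with $l(n,x)\ge2$. Multiply the identities of Lemma 2.1 over these sites and use $\sum_x\binom{l(n,x)}2=Q_n$. □

**Proof of Theorem 1.1.** We have $Q_n/v_n\xrightarrow{d}V$, where $V$ is the limit in (1.3) for $d=1$, and $V=\kappa$ for $d\ge2$ by Theorem 5.2. By Theorem 5.1, $l_n^*/\sqrt{v_n}\to0$ in probability. For real $t$, (2.1) with $z=it/\sqrt{v_n}$ thus gives
$$\mathbb E^\omega e^{itH_n/\sqrt{v_n}}\xrightarrow{d}e^{-t^2V/2}.$$
These variables have modulus at most $1$, so their expectations converge. The limit $\mathbb Ee^{-t^2V/2}$ is the characteristic function of $\sqrt V\,U$, with $U$ independent of $V$. □

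## 3. Moderate deviations

In this section we prove Theorem 1.2. Denote the size of the deviation by
$$a_n=(nb_n)^{3/4}\quad(d=1),\qquad\qquad a_n=\sqrt{v_nb_n}\quad(d\ge2),$$
and put $t_n=b_n/a_n$. Let $K_n=Mn^{2/3}$, $Mn^{1/3}\log n$ or $Mn^{1/3}$ for $d=1$, $d=2$ or $d\ge3$, with $M$ as in Theorem 5.1. In these three cases $t_nK_n/M$ equals
$$\Big(\frac{b_n}{n^{1/3}}\Big)^{1/4},\qquad\Big(\frac{b_n\log n}{n^{1/3}}\Big)^{1/2},\qquad\Big(\frac{b_n}{n^{1/3}}\Big)^{1/2},$$
so that $t_nK_n\to0$. Define
$$A_n=\{l_n^*\le K_n\}\quad(d=1),\qquad\qquad A_n=\{l_n^*\le K_n,\ Q_n\le2\kappa v_n\}\quad(d\ge2).$$
These events depend only on the walk. Write $\mathbb P_n$ and $\mathbb E_n$ for probability and expectation conditional on $A_n$. We have
$$\sup_B|\mathbb P(B)-\mathbb P_n(B)|\le\mathbb P(A_n^c),\qquad\frac1{b_n}\log\mathbb P(A_n^c)\to-\infty,\tag{3.1}$$
the limit coming from Theorems 5.1 and 5.2. It is therefore enough to prove Theorem 1.2 under $\mathbb P_n$.

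We first show that, for $s\ge0$,
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb E_ne^{st_n^2Q_n}=\Psi(s):=\begin{cases}s^2/(24\sigma^2),&d=1,\\ \kappa s,&d\ge2.\end{cases}\tag{3.2}$$

*Case $d=1$.* Here $t_n^2Q_n=b_nV_n$, where $V_n=Q_n/(n^{3/2}b_n^{1/2})$. By (3.1), the tail asymptotics (1.4) hold under $\mathbb P_n$. The function $6\sigma^2q^2$ is continuous and increases strictly from $0$ to $\infty$ on $[0,\infty)$, so $V_n$ satisfies the large deviation principle with this rate function and speed $b_n$. The bound (5.4) below, valid for every $s>0$, supplies the moment condition in Varadhan's lemma [9, Theorem 4.3.1]. The limit in (3.2) is thus $\sup_{q\ge0}(sq-6\sigma^2q^2)=s^2/(24\sigma^2)$.

*Case $d\ge2$.* Here $t_n^2Q_n=b_nV_n$, where $V_n=Q_n/v_n\le2\kappa$ on $A_n$. For $\varepsilon>0$,
$$e^{s(\kappa-\varepsilon)b_n}\,\mathbb P_n\{V_n\ge\kappa-\varepsilon\}\le\mathbb E_ne^{sb_nV_n}\le e^{s(\kappa+\varepsilon)b_n}+e^{2s\kappa b_n}\,\mathbb P_n\{V_n>\kappa+\varepsilon\}.$$
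By Theorem 5.2, the probability on the left tends to $1$, and the one on the right decays faster than any exponential in $b_n$. Letting $\varepsilon\to0$ gives (3.2).

Now fix $\theta\in\mathbb R$ and apply (2.1) with $z=\theta t_n$. On $A_n$ we have $|\rho_n|\le C|\theta|t_nK_n\to0$. Since $Q_n\ge0$ and $\Psi$ is continuous, (3.2) yields
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb E_ne^{\theta t_nH_n}=\Psi(\theta^2/2),\qquad\theta\in\mathbb R.\tag{3.3}$$
The limit is $\theta^4/(96\sigma^2)$ or $\kappa\theta^2/2$, and is finite and differentiable on $\mathbb R$. By the Gärtner–Ellis theorem [9, Theorem 2.3.6], $H_n/a_n$ satisfies under $\mathbb P_n$ the large deviation principle with speed $b_n$ and rate function
$$I(\lambda)=\sup_{\theta\in\mathbb R}\{\theta\lambda-\Psi(\theta^2/2)\}=\begin{cases}\frac12\sigma^{2/3}(3|\lambda|)^{4/3},&d=1,\\ \lambda^2/(2\kappa),&d\ge2.\end{cases}$$
This function is even, continuous and increasing on $[0,\infty)$, and Theorem 1.2 follows. □

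## 4. Laws of the iterated logarithm

The upper bound of Theorem 1.2 extends to the running maximum.

**Lemma 4.1.** *In the notation of Section 3, for $\lambda>0$,*
$$\limsup_{n\to\infty}\frac1{b_n}\log\mathbb P\Big\{\max_{k\le n}(\pm H_k)\ge\lambda a_n\Big\}\le-I(\lambda).$$

**Proof.** Given the walk, $\{H_k\}$ is a martingale, because $H_k-H_{k-1}=\omega_k\sum_{j<k}\omega_j1_{\{S_j=S_k\}}$. For $\theta>0$, Doob's inequality, averaged over the walks in $A_n$, gives
$$\mathbb P_n\Big\{\max_{k\le n}(\pm H_k)\ge\lambda a_n\Big\}\le e^{-\theta\lambda b_n}\,\mathbb E_ne^{\pm\theta t_nH_n}.$$
Apply (3.3), optimize over $\theta$, and use (3.1). □

**Proof of Theorem 1.3.** Take $b_n=\log\log n$. The constant in the theorem is the positive solution $\lambda_*$ of $I(\lambda_*)=1$, so we must show that $\limsup\pm H_n/a_n=\lambda_*$ a.s. The sequence $a_n$ is eventually increasing, and is regularly varying with index $3/4$ or $1/2$.

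For the upper bound, fix $\lambda>\lambda_*$ and $\beta>1$, and let $n_k=\lfloor\beta^k\rfloor$. Then $b_{n_k}\sim\log k$ and $I(\lambda)>1$, so the probabilities in Lemma 4.1 are summable along $\{n_k\}$. By the Borel–Cantelli lemma,
$$\limsup_{n\to\infty}\frac{\pm H_n}{a_n}\le\lambda\limsup_{k\to\infty}\frac{a_{n_{k+1}}}{a_{n_k}}\le\lambda\beta^{3/4}\quad a.s.$$
Let $\beta\downarrow1$ and $\lambda\downarrow\lambda_*$.

For the lower bound, fix $0<\lambda<\lambda_*$. Now let $n_k=(k!)^2$, $m_k=n_k-n_{k-1}$ and
$$\Delta_k=\sum_{n_{k-1}<i<j\le n_k}\omega_i\omega_j1_{\{S_i=S_j\}}.$$
The $\Delta_k$ are independent, and $\Delta_k$ has the law of $H_{m_k}$. Since $b_{m_k}\sim\log k$, Theorem 1.2 gives $\mathbb P\{\pm\Delta_k\ge\lambda a_{m_k}\}=k^{-I(\lambda)+o(1)}$, which is not summable. As $a_{m_k}\sim a_{n_k}$, the second Borel–Cantelli lemma shows that $\limsup\pm\Delta_k/a_{n_k}\ge\lambda$ a.s.

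By the orthonormality of the products $\omega_i\omega_j$ and by (1.5), for large $k$,
$$\mathbb E(H_{n_k}-\Delta_k)^2=\sum_{i=1}^{n_{k-1}}\sum_{j=i+1}^{n_k}\mathbb P\{S_i=S_j\}\le n_{k-1}g_{n_k}\le\frac{Cv_{n_k}}{k^2}\le\frac{Ca_{n_k}^2}{k^2}.$$
Chebyshev's inequality and the Borel–Cantelli lemma give $(H_{n_k}-\Delta_k)/a_{n_k}\to0$ a.s. Hence $\limsup\pm H_n/a_n\ge\lambda$ a.s., and we let $\lambda\uparrow\lambda_*$. □

## 5. Local times and self-intersections

All the estimates in this section come from the following block form of Khas'minskii's lemma [14]. For an integer $m\ge1$, write $B_i=\{(i-1)m+1,\dots,im\}$.

**Lemma 5.1.** *For $1\le i\le N$, let $f_i:\mathbb Z^d\to[0,\infty)$ be a random function determined by $S_0,\dots,S_{(i-1)m}$. Suppose that $\alpha>0$ is a constant with $\sum_yf_i(x+y)G_m(y)\le\alpha$ for all $x$ and $i$. Then*
$$\mathbb E\exp\Big\{\frac1{2\alpha}\sum_{i=1}^N\sum_{k\in B_i}f_i(S_k)\Big\}\le2^N.$$

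**Proof.** Let $f$ be a deterministic function satisfying the hypothesis. For every $x$ and every integer $p\ge1$,
$$\mathbb E\Big(\sum_{k=0}^{m-1}f(x+S_k)\Big)^p\le p!\sum_{0\le k_1\le\dots\le k_p<m}\mathbb E\prod_{j=1}^pf(x+S_{k_j})\le p!\,\alpha^p.$$
The last step sums over $k_p,\dots,k_1$ in turn, using the Markov property. Hence $\mathbb E\exp\{(2\alpha)^{-1}\sum_{k<m}f(x+S_k)\}\le2$. Apply this bound for $i=N,\dots,1$, each time conditioning on the walk up to time $(i-1)m+1$. □

Take $f_i=1_{\{0\}}$, $\alpha=g_m$ and $N=\lceil n/m\rceil$. This gives $\mathbb Ee^{t\,l(n,0)}\le2^{\lceil n/m\rceil}$ for $0\le t\le1/(2g_m)$. The same bound holds for $Z_j=\#\{k:j<k\le n,\ S_k=S_j\}$, which has the law of $l(n-j,0)$. Moreover,
$$Q_n=\sum_{j=1}^nZ_j,\qquad l_n^*=1+\max_{1\le j\le n}Z_j.$$
We apply Jensen's inequality to the average $Q_n/n$, and bound $\max_j e^{tZ_j}$ by $\sum_j e^{tZ_j}$. For all $m,n\ge1$ and $0\le t\le1/(2g_m)$, we obtain
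$$\mathbb Ee^{tQ_n/n}\le2^{\lceil n/m\rceil},\tag{5.1}$$
$$\mathbb Ee^{t(l_n^*-1)}\le n\,2^{\lceil n/m\rceil}.\tag{5.2}$$

**Theorem 5.1.** *Let $K_n=Mn^{2/3}$, $Mn^{1/3}\log n$ or $Mn^{1/3}$ for $d=1$, $d=2$ or $d\ge3$. If the constant $M$ is large enough, then for all large $n$,*
$$\mathbb P\{l_n^*>K_n\}\le\exp\{-n^{1/3}\}.\tag{5.3}$$
*For $d=1$, if $b_n\to\infty$ and $b_n=o(n)$, then for every $s>0$,*
$$\limsup_{n\to\infty}\frac1{b_n}\log\mathbb E\exp\{s\,b_n^{1/2}n^{-3/2}Q_n\}<\infty.\tag{5.4}$$

**Proof.** In (5.2) take $m=\lceil n^{2/3}\rceil$ and $t=1/(2g_m)$. By (1.5), $t(K_n-1)\ge2n^{1/3}$ if $M$ is large. The probability in (5.3) is then at most $n\,2^{n^{1/3}+1}e^{-2n^{1/3}}$, which proves (5.3).

In (5.1) take $t=s\sqrt{b_n/n}$ and $m=\lfloor\eta n/b_n\rfloor$. Since $g_m\le C\sqrt m$, the condition $t\le1/(2g_m)$ holds for a small enough $\eta=\eta(s)>0$. As $\lceil n/m\rceil=O(b_n)$, we obtain (5.4). □

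It remains to prove the concentration of $Q_n$.

**Theorem 5.2.** *Let $d\ge2$, and let $b_n\to\infty$ with $b_n=o(r_n)$. For every $\varepsilon>0$,*
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\{Q_n>(\kappa+\varepsilon)v_n\}=-\infty.\tag{5.5}$$
*Moreover, $Q_n/v_n\to\kappa$ in probability.*

**Proof.** Put $\xi_n=Q_n/v_n-\kappa$. By (1.2), $\mathbb EQ_n=\sum_{k=1}^{n}(n-k)\mathbb P\{S_k=0\}\sim\kappa v_n$. Together with (1.5) and the case $m=n$ of (5.1), this gives
$$\mathbb E\xi_n\to0,\qquad\sup_{n\ge2}\mathbb Ee^{c|\xi_n|}<\infty.\tag{5.6}$$

We use $N=\lceil\sqrt{b_nr_n}\,\rceil$ blocks of length $m=\lceil n/N\rceil$. Then
$$b_n=o(N),\qquad N=o(r_n),\qquad n\le Nm\sim n,\qquad Nv_m\sim v_n.$$
Let $D$ count the pairs $j<k\le Nm$ with $S_j=S_k$ and with $j,k$ in the same block. Let $u_i=l((i-1)m,\cdot)$ be the local time before the $i$th block, so that
$$Q_{Nm}=D+\sum_{i=2}^N\sum_{k\in B_i}u_i(S_k).$$
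Writing $\|\cdot\|$ for the norm of $\ell^2(\mathbb Z^d)$, set $f_1=0$, $f_i=u_i/\|u_i\|$ for $i\ge2$, and $X=\sum_{i=1}^N\sum_{k\in B_i}f_i(S_k)$. Since $\|u_i\|^2\le\|l(Nm,\cdot)\|^2=2Q_{Nm}+Nm$, we have
$$Q_{Nm}\le D+X\sqrt{2Q_{Nm}+Nm}.\tag{5.7}$$
Fix $\delta\in(0,1)$. We bound $D$ and $X$ in turn.

The variable $D$ is a sum of $N$ independent copies of $Q_m$. By (5.6), for a sufficiently small $t=t(\delta)>0$ and all large $m$,
$$\mathbb Ee^{t\xi_m}\le1+t\,\mathbb E\xi_m+Ct^2\le e^{t\delta/2}.$$
Markov's inequality gives
$$\mathbb P\{D>(\kappa+\delta)Nv_m\}\le e^{-t\delta N/2}.\tag{5.8}$$

Since $\|f_i\|\le1$, the Cauchy–Schwarz inequality shows that Lemma 5.1 applies to $X$ with $\alpha=\|G_m\|$. By the symmetry of the walk and (1.2),
$$\alpha^2=\sum_{0\le j,k<m}\mathbb P\{S_{j+k}=0\}\le C\sum_{k=1}^{2m}k^{1-d/2}\le\begin{cases}Cm,&d=2,\\ C\sqrt m,&d\ge3.\end{cases}$$
Thus $N^2\alpha^2/v_n$ is at most $CN/\log n$ for $d=2$, and at most $C(N^3/n)^{1/2}$ for $d\ge3$. Both bounds tend to $0$ because $N=o(r_n)$. For large $n$, therefore,
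$$\mathbb P\{X>\delta\sqrt{v_n}\}\le2^N\exp\Big\{-\frac{\delta\sqrt{v_n}}{2\alpha}\Big\}\le e^{-N}.\tag{5.9}$$

The last term of (5.7) is at most $\delta Q_{Nm}+\delta Nm/2+X^2/(2\delta)$. Outside the events in (5.8) and (5.9), it follows that for large $n$,
$$(1-\delta)Q_n\le(1-\delta)Q_{Nm}\le(\kappa+\delta)Nv_m+\frac\delta2Nm+\frac\delta2v_n\le(\kappa+3\delta)v_n.$$
Choose $\delta$ with $(\kappa+3\delta)/(1-\delta)\le\kappa+\varepsilon$. Since $N/b_n\to\infty$, this proves (5.5).

In particular, $\xi_n^+\to0$ in probability. By the uniform integrability in (5.6), $\mathbb E\xi_n^+\to0$. Hence $\mathbb E|\xi_n|=2\,\mathbb E\xi_n^+-\mathbb E\xi_n\to0$, which gives the last assertion. □

## References

[1] A. Asselah. Annealed lower tails for the energy of a charged polymer. *J. Stat. Phys.* **138** (2010) 619–644.

[2] A. Asselah. Annealed upper tails for the energy of a charged polymer. *Ann. Inst. H. Poincaré Probab. Statist.* **47** (2011) 80–110.

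[3] A. Asselah and B. Schapira. Moderate deviations for the range of a transient random walk: path concentration. *Ann. Sci. Éc. Norm. Supér.* **50** (2017) 755–786.

[4] R. F. Bass, X. Chen and J. Rosen. Moderate deviations and laws of the iterated logarithm for the renormalized self-intersection local times of planar random walks. *Electron. J. Probab.* **11** (2006) 993–1030.

[5] E. Bolthausen. A central limit theorem for two-dimensional random walks in random sceneries. *Ann. Probab.* **17** (1989) 108–115.

[6] X. Chen. Limit laws for the energy of a charged polymer. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 638–672.

[7] X. Chen and D. Khoshnevisan. From charged polymers to random walk in random scenery. In *Optimality*, IMS Lecture Notes Monogr. Ser. **57** (2009) 237–251.

[8] X. Chen and W. V. Li. Large and moderate deviations for intersection local times. *Probab. Theory Related Fields* **128** (2004) 213–254.

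[9] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd edition. Springer, New York, 1998.

[10] K. Fleischmann, P. Mörters and V. Wachtel. Moderate deviations for a random walk in random scenery. *Stochastic Process. Appl.* **118** (2008) 1768–1802.

[11] Y. Hu and D. Khoshnevisan. Strong approximations in a charged-polymer model. *Period. Math. Hungar.* **61** (2010) 213–224.

[12] Y. Kantor and M. Kardar. Polymers with random self-interactions. *Europhys. Lett.* **14** (1991) 421–426.

[13] H. Kesten and F. Spitzer. A limit theorem related to a new class of self similar processes. *Z. Wahrsch. Verw. Gebiete* **50** (1979) 5–25.

[14] R. Z. Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* **4** (1959) 309–318.

[15] F. Spitzer. *Principles of Random Walk*, 2nd edition. Springer, New York, 1976.
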